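# Endlessly single-mode guidance in a photonic crystal fibre

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the full Maxwell system in a photonic crystal fibre, that is, in a homogeneous dielectric pierced by a triangular lattice of parallel holes from which one hole is missing. In 1997, Birks, Knight and Russell predicted that such a fibre guides a single mode at every wavelength when the holes are not too large. We prove this whenever the diameter of the holes is at most one fifth of the pitch, for every index contrast. For each propagation constant, the Maxwell operator has exactly one eigenvalue below its essential spectrum, and its multiplicity is two, one for each polarization. There is never a threshold resonance, and the dispersion curve is strictly increasing. The proof combines the symmetries of the lattice, the max-min principle and explicit Friedrichs inequalities in the hexagonal cell.

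**Key words.** Photonic crystal fibre, Maxwell equations, guided modes, threshold resonance, Friedrichs inequality.

## 1. Introduction

In a conventional optical fibre, the number of guided modes tends to infinity with the frequency [1]. The photonic crystal fibre of [9] behaves differently. It is made of a single glass, its cladding is a triangular lattice of air holes, and its core is obtained by leaving out one hole. Birks, Knight and Russell [2] observed a single mode over a very wide range of wavelengths, and argued that this persists at *all* wavelengths if the holes are small enough. They called such a fibre *endlessly single-mode*.

Their explanation replaces the Maxwell system by a scalar equation and the cladding by a homogeneous medium with an effective index. Later computations [11, 13, 16] indicate that the property holds when the ratio of the hole diameter to the pitch is below a critical value between $0.40$ and $0.43$.

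Rigorous results are fewer. Fibres with a homogeneous cladding were analysed by Bamberger and Bonnet [1]. For periodic claddings, Lee, Avniel and Johnson [12] gave sufficient conditions for the existence of *at least* one guided mode at all wavelengths. Gaps in the spectrum of the cladding are studated in [6]. For a scalar model of stratified guides, it is known that the number of modes can stay bounded at high frequency [4]. To our knowledge, the prediction of [2], which is an *upper* bound on the number of modes, has not been proved for the Maxwell system for any size of the holes. We prove it for all ratios up to $1/5$. This range contains the values, roughly $0.12$ to $0.15$, usually quoted for the early fibres [2, 10].

Our starting point is the method by which Chesnel and Nazarov [5] showed that a junction of three quantum waveguides has one eigenvalue and no threshold resonance (see also [14]). They cut the domain into a junction and branches, use reflections to improve the Poincaré inequalities, and impose a zero mean on the junction in the max-min principle. Where this is not enough, a Friedrichs inequality lets them spend the energy left over from the other estimates. We follow this plan, with the core as the junction and the cells of the cladding as the branches.

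The Maxwell system brings an obstacle. In the scalar model, the periodic ground state of the cladding is positive and satisfies Neumann conditions on each cell, so cutting along the cells does not move the threshold. Both properties are lost for vector fields. Since there are infinitely many cells, no loss at the threshold can be tolerated. We therefore subtract a ground state from the field in each cell, which produces terms on the sides of the cells. By symmetry, these terms involve only differences between neighbouring cells. An energy balance then bounds their coefficients uniformly in the frequency and the contrast, and Friedrichs inequalities absorb them.

Section 2 presents the problem and the results. Section 3 is devoted to the ground state of the cladding. We count the eigenvalues in Section 4 and exclude threshold resonances in Section 5. Section 6 deals with the dispersion curve and with large holes. Two lemmas on scalar functions are proved in the appendix.

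## 2. Notation and main results

We take the pitch as the unit of length. Set

$$
\mathcal L:=\mathbb Z(1,0)+\mathbb Z(1/2,\sqrt3/2),\qquad n_k:=(\cos(k\pi/3),\sin(k\pi/3)),
$$

$$
Q:=\{x\in\mathbb R^2\mid x\cdot n_k<1/2,\ k=0,\dots,5\},\qquad Q_j:=j+Q\quad(j\in\mathcal L).
$$

The hexagon $Q$ has sides $\Sigma_k\subset\{x\cdot n_k=1/2\}$ of length $\ell:=1/\sqrt3$. We have $|Q|=3\ell/2$, $|\partial Q|=4|Q|$ and $\int_Q|x|^2dx=5|Q|/36$. Let $G$ be its group of twelve symmetries, and let $B_\rho$ be the disc of radius $\rho$ centred at the origin.

One hole is described by a function $\tau_0\in L^\infty(\mathbb R^2)$. Except in Proposition 2.4, we assume that

$$
\tau_0\ge0,\qquad\tau_0\not\equiv0,\qquad\tau_0\text{ is }G\text{-invariant},\qquad\tau_0=0\text{ outside }B_r,\quad r:=1/10. \tag{1}
$$

The fibre is non-magnetic and invariant along $x_3$. Its permittivity is

$$
\varepsilon=\frac{n^2}{1+\tau},\qquad\tau:=\sum_{j\in\mathcal L\setminus\{0\}}\tau_0(\cdot-j),
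$$

where $n$ is the index of the glass. Circular air holes of diameter $d\le1/5$ correspond to $\tau_0=(n^2-1)\mathbf 1_{B_{d/2}}$, with any $n>1$.

We look for solutions of $\operatorname{curl}(\varepsilon^{-1}\operatorname{curl}H)=\omega^2H$ of the form $H=(h_1,h_2,iw)e^{i\beta x_3}$ with $\beta>0$. For $U=(h,w)$, where $h=(h_1,h_2)$, put

$$
\mathcal CU:=(\nabla w-\beta h,\ \partial_1h_2-\partial_2h_1),\qquad\mathcal DU:=\operatorname{div}h-\beta w .
$$

Then $|\operatorname{curl}H|=|\mathcal CU|$ and $|\operatorname{div}H|=|\mathcal DU|$. With $\lambda=n^2\omega^2$, the problem becomes

$$
a(U,U'):=\int_{\mathbb R^2}(1+\tau)\,\mathcal CU\cdot\mathcal CU'\,dx=\lambda\int_{\mathbb R^2}U\cdot U'\,dx \tag{2}
$$

for all compactly supported $U'\in H^1(\mathbb R^2)^3$. The coefficients are real, so we work with real fields. We write $a(U)$ for $a(U,U)$, and likewise for other forms.

The Maxwell operator $A(\beta)$ is the selfadjoint operator in $\mathcal H:=\{U\in L^2(\mathbb R^2)^3\mid\mathcal DU=0\}$ associated with the form $a$ on $\mathcal V:=\mathcal H\cap H^1(\mathbb R^2)^3$. Integration by parts gives

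$$
\int|\mathcal CU|^2+|\mathcal DU|^2\,dx=\int|\nabla U|^2+\beta^2|U|^2\,dx,\qquad U\in H^1(\mathbb R^2)^3. \tag{3}
$$

The orthogonal projector onto $\mathcal H$ is $PU=U-(\nabla p,\beta p)$, where $p=(\Delta-\beta^2)^{-1}\mathcal DU$. It satisfies

$$
\mathcal CPU=\mathcal CU,\qquad\|U-PU\|_{H^1}\le c_\beta\|\mathcal DU\|_{L^2}. \tag{4}
$$

To vary $\beta$, we use a regularized form as in [1], namely $\tilde a(U):=a(U)+2\|\mathcal DU\|^2$ on the fixed domain $H^1(\mathbb R^2)^3$. It is polynomial in $\beta$, so it defines an analytic family of type (B) [8, Chap. VII]. By (3) and (4), its operator is the direct sum of $A(\beta)$ and an operator bounded below by $2\beta^2$.

The perfect cladding is obtained by replacing $\tau$ with $\tau+\tau_0$. For this medium, the preceding definitions and facts also hold on the torus $\mathbb T:=\mathbb R^2/\mathcal L$. We denote the first eigenvalue of the Maxwell operator on $\mathbb T$ by

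$$
\lambda_\dagger(\beta)=\beta^2+\gamma(\beta).
$$

By (3), we have $\gamma\ge0$. In optics, the corresponding eigenfunctions are called fundamental space-filling modes.

**Theorem 2.1.** *For every $\beta>0$, the bottom of the essential spectrum of $A(\beta)$ is $\lambda_\dagger(\beta)$. Below this value, the spectrum consists of exactly one eigenvalue $\lambda_1(\beta)$, and its multiplicity is two.*

A *threshold solution* is a field $U\in H^1_{\rm loc}(\mathbb R^2)^3$ which solves (2) with $\lambda=\lambda_\dagger(\beta)$ and satisfies $\sup_j\|U\|_{L^2(Q_j)}<\infty$. A non-zero threshold solution is called a threshold resonance.

**Theorem 2.2.** *For every $\beta>0$, the fibre has no threshold resonance.*

A *guided mode* is an eigenfunction of $A(\beta)$ whose eigenvalue lies below the essential spectrum. These are the index-guided modes to which the prediction of [2] refers. We do not consider eigenvalues above the threshold.

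**Theorem 2.3.** *The map $\beta\mapsto\lambda_1(\beta)$ is an increasing bijection of $(0;+\infty)$ onto itself. Hence at every frequency $\omega>0$ there is exactly one $\beta>0$ for which guided modes exist, and these modes span a space of dimension two.*

The two dimensions are the two polarizations of the fundamental mode, so Theorem 2.3 says that the fibre is endlessly single-mode. We do not reach the critical ratio suggested by the computations, and its determination remains open. Some restriction on the holes is, however, necessary.

**Proposition 2.4.** *For circular air holes of diameter $d\in[3/4;1)$ and for $\beta$ large enough, $A(\beta)$ has at least six eigenvalues below its essential spectrum, counted with multiplicity.*

## 3. Ground state of the cladding

For scalar or vector functions on $Q$, define

$$
b(u,v):=\int_Q\nabla u\cdot\nabla v-\gamma\,u\cdot v\,dx,\qquad V(U,U'):=\int_Q\tau_0\,\mathcal CU\cdot\mathcal CU'\,dx .
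$$

By (3) and (4), an eigenfunction $\Phi$ on $\mathbb T$ associated with $\lambda_\dagger$ satisfies

$$
b(\Phi,U')+V(\Phi,U')=0,\qquad\forall U'\in H^1(\mathbb T)^3. \tag{5}
$$

In particular, its components are smooth solutions of $\Delta v+\gamma v=0$ in $\mathbb T\setminus\overline{B_r}$.

The first positive eigenvalue of $-\Delta$ on $\mathbb T$ is $\nu:=16\pi^2/3$. When $\gamma<\nu$, the form $b$ is therefore an inner product on periodic functions of zero mean. We fix the constants

$$
\Gamma:=7.7,\qquad\theta:=0.076 .
$$

### 3.1 Symmetries and energy balance

**Lemma 3.1.** *Let $\beta>0$.*

*i) We have $0<\gamma\le\min(\Gamma,\theta\beta^2)$.*

*ii) The eigenspace of $\lambda_\dagger$ on $\mathbb T$ consists of fields $\Phi_m=(Mm,\,W\cdot m)$, $m\in\mathbb R^2$, where $\Phi_m$ has mean $(m,0)$. The matrix $M$ and the vector $W$ satisfy*

$$
M(gx)=gM(x)g^{\top},\qquad W(gx)=gW(x),\qquad g\in G. \tag{6}
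$$

*Moreover $V(\Phi_m)>0$ for $m\neq0$.*

*iii) Set $\varphi:=\frac12\operatorname{tr}M$ and $N:=M-\varphi\,\mathrm{Id}$. The numbers $E_h:=b(Nm)/|Q|$ and $E_w:=b(W\cdot m)/|Q|$ are non-negative and independent of the unit vector $m$. They satisfy*

$$
E_h+E_w\le\gamma\Big(1-\frac\gamma\Gamma\Big),\qquad\frac{\gamma^2}{\beta^2}\le\theta E_w. \tag{7}
$$

*Proof.* Let $\eta$ be the continuous function equal to $x_1$ in $B_r$, harmonic in $B_{1/2}\setminus\overline{B_r}$, and zero in the rest of $Q$. It has zero mean, and

$$
\int_Q|\nabla\eta|^2dx=\frac{2\pi r^2}{1-4r^2}=\frac{\pi}{48}\le\theta|Q|.
$$

Put $e_1=(1,0)$ and $U_*:=(e_1,\beta\eta)$. The field $\mathcal CU_*=(\beta(\nabla\eta-e_1),0)$ vanishes in $B_r$. So the energy of $PU_*$ on $\mathbb T$ is at most $\beta^2(1+\theta)|Q|$. Since $PU_*$ has mean $(e_1,0)$, we also have $\|PU_*\|^2\ge|Q|$. This gives $\gamma\le\theta\beta^2$. In particular $\lambda_\dagger<2\beta^2$. Thus $\lambda_\dagger$ is the first eigenvalue of the regularized form on $\mathbb T$, and $\gamma$ is continuous in $\beta$.

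Assume for the moment that $\gamma<\pi^2$. If $\Phi=(h,w)$ is an eigenfunction, then $w=\beta^{-1}\operatorname{div}h$ has zero mean. If $h$ also had zero mean, (5) with $U'=\Phi$ would give $\Phi=0$. So the mean of $h$ defines an injective map from the eigenspace to $\mathbb R^2$. The eigenspace is invariant under

$$
(h,w)\mapsto(g\,h\circ g^{-1},\ w\circ g^{-1}),\qquad g\in G. \tag{8}
$$

The range of the map is therefore a non-zero $G$-invariant subspace, that is, $\mathbb R^2$. This defines $\Phi_m$, and (6) follows from uniqueness.

If $V(\Phi_m)=0$, then (5) gives $-\Delta\Phi_m=\gamma\Phi_m$ on $\mathbb T$. Hence $\Phi_m=(m,0)$ and $V(\Phi_m)=\beta^2|m|^2\int\tau_0$, which forces $m=0$. This proves ii). Taking $U'=\Phi_m$ in (5) then shows that $\gamma>0$.

By (6), $\varphi$ is $G$-invariant with mean one, while the averages of $N\circ g$ and $W\circ g$ over $g\in G$ vanish. So the entries of $N$ and $W$ have zero mean and are $b$-orthogonal to all invariant functions. The quadratic forms $m\mapsto b(Nm)$ and $m\mapsto b(W\cdot m)$ are non-negative and $G$-invariant, hence multiples of $|m|^2$. For $|m|=1$, (5) with $U'=\Phi_m$ now reads

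$$
b(\varphi-1)+|Q|(E_h+E_w)+V(\Phi_m)=\gamma|Q|. \tag{9}
$$

Any $G$-invariant function $\psi\in H^1(Q)$ belongs to $H^1(\mathbb T)$. If it vanishes in $B_r$, then (5) with $U'=(\psi m,0)$ yields

$$
b(\varphi,\psi)=0. \tag{10}
$$

Let $\psi_0$ be the continuous function which is zero in $B_r$, equals $\ln(|x|/r)-2(|x|^2-r^2)$ for $r\le|x|\le1/2$, and is constant for $|x|\ge1/2$. One computes

$$
\int_Q|\nabla\psi_0|^2dx=2\pi(\ln5-0.7104)<5.6489,
$$

$$
\int_Q\psi_0\,dx=|Q|(\ln5-0.48)-0.0576\,\pi>0.79716.
$$

Its multiple $\psi$ of mean one thus satisfies $\int_Q|\nabla\psi|^2dx\le\Gamma|Q|$. Identity (10) says that $b(\varphi-1,\psi-1)=\gamma|Q|$. The Cauchy–Schwarz inequality gives $b(\varphi-1)\ge\gamma^2|Q|/\Gamma$. With (9), this proves the first inequality of (7), and in particular $\gamma\le\Gamma$.

Next, (5) with $\Phi=\Phi_{e_1}$ and $U'=U_*$ gives $\beta\,b(W_1,\eta)=\gamma|Q|$. The Cauchy–Schwarz inequality yields the second inequality of (7).

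Finally, $\gamma$ is continuous, tends to zero with $\beta$, and takes no value in $(\Gamma;\pi^2)$. So the assumption $\gamma<\pi^2$ holds for all $\beta>0$. $\square$

### 3.2 Behaviour on the sides of the cell

**Lemma 3.2.** *On the side $\Sigma_0=\{1/2\}\times(-\ell/2;\ell/2)$, we have*

$$
\Phi_m=(M_{11}m_1,\ M_{22}m_2,\ W_2m_2),\qquad\partial_1\Phi_m=(\partial_1M_{12}\,m_2,\ \partial_1M_{21}\,m_1,\ \partial_1W_1\,m_1). \tag{11}
$$

*The functions $M_{11}$, $M_{22}$, $\partial_1W_1$ are even in $x_2$, and $\partial_1M_{12}$, $\partial_1M_{21}$, $W_2$ are odd in $x_2$. The means of $M_{11}$ and $M_{22}$ on $\Sigma_0$ are at least $0.9$. In $L^2(\Sigma_0)$, we have*

$$
\|\partial_1W_1\|\le0.56\sqrt{\ell E_w},\qquad\max(\|\partial_1M_{12}\|,\|\partial_1M_{21}\|)\le0.18\sqrt{\ell E_h}. \tag{12}
$$

*Proof.* By (6), the diagonal entries of $M$ are even in each variable, and the other two entries are odd in each variable. Each $W_i$ is odd in $x_i$ and even in the other variable. By periodicity, the parities about the line $x_1=1/2$ are the same as those about $x_1=0$. This gives (11) and the stated parities.

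Lemma A.2 of the appendix applies to $W_1$ with $\kappa=2$. Since $N(-x)=N(x)$, it applies to the entries of $N$ with $\kappa=0.21$. We have $b(W_1)=|Q|E_w$, $b(N_{ij})\le|Q|E_h$ and $|Q|=1.5\,\ell$. So (12) follows from

$$
0.102\cdot2\cdot1.5<0.56^2,\qquad0.102\cdot0.21\cdot1.5<0.18^2.
$$

As $E_h\le\Gamma/4$ by (7), the same lemma gives $|N_{ij}|<0.05$ on $\partial Q$.

It remains to bound from below the mean $\overline\varphi$ of $\varphi$ on $\Sigma_0$, which is also its mean on $\partial Q$. Green's formula and (10) with $\psi=\zeta:=(|x|^2-r^2)_+$ give

$$
4|Q|(\overline\varphi-1)=\int_Q2x\cdot\nabla\varphi\,dx=\gamma\int_Q\zeta\varphi\,dx+\int_{B_r}2x\cdot\nabla\varphi\,dx. \tag{13}
$$

From (9) we obtain

$$
\|\varphi-1\|^2\le\frac{\gamma|Q|}{\nu-\gamma}\le0.42^2|Q|,\qquad\|\nabla\varphi\|^2\le\frac{\nu\gamma|Q|}{\nu-\gamma}\le9 .
$$

Since $0\le\zeta\le1/3$, it follows that

$$
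\int_Q\zeta\varphi\,dx=\int_Q\zeta\,dx+\int_Q\Big(\zeta-\frac16\Big)(\varphi-1)\,dx\ge|Q|\Big(\frac5{36}-\frac1{100}-\frac{0.42}6\Big)>0 .
$$

The last integral in (13) is at most $3\sqrt{2\pi}\,r^2<0.08$ in absolute value. Hence $\overline\varphi\ge0.97$, and the means of $M_{ii}=\varphi+N_{ii}$ are at least $0.9$. $\square$

## 4. Discrete spectrum of $A(\beta)$

Set $q(U):=a(U)-\lambda_\dagger\|U\|^2$, and let $q_{\rm per}:=q+V$ be the same form for the perfect cladding. We first record the effect of a cut-off.

**Lemma 4.1.** *Let $U$ be a threshold solution and let $\chi$ be a compactly supported Lipschitz function. Then $\mathcal DU=0$ and, with $c$ independent of $\chi$,*

$$
|q(P(\chi U))|+\|P(\chi U)-\chi U\|^2_{H^1}\le c\int_{\mathbb R^2}|\nabla\chi|^2|U|^2dx. \tag{14}
$$

*The same holds for $U=\Phi_m$, with $q_{\rm per}$ in place of $q$.*

*Proof.* Testing (2) with the fields $(\nabla p,\beta p)$ gives $\mathcal DU=0$. Hence $\mathcal D(\chi U)=\nabla\chi\cdot h$, and (4) bounds the second term of (14). Testing (2) with $\chi^2U$ gives

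$$
q(\chi U)=\int_{\mathbb R^2}(1+\tau)\,|\mathcal C(\chi U)-\chi\,\mathcal CU|^2dx,
$$

where $|\mathcal C(\chi U)-\chi\,\mathcal CU|\le|\nabla\chi||U|$. Finally $q(P(\chi U))=q(\chi U)+\lambda_\dagger\|\chi U-P(\chi U)\|^2$. The proof for $\Phi_m$ is identical. $\square$

For $L>2$, let $\chi_L$ equal $1$ in $B_L$, equal $2-\ln|x|/\ln L$ for $L\le|x|\le L^2$, and vanish elsewhere. With $\chi=\chi_L$, the right-hand side of (14) is $O(1/\ln L)$. The following existence result is essentially that of [12]. We need the test fields again in Section 5.

**Proposition 4.2.** *There is $L_0$ such that the fields $\Psi_m:=P(\chi_{L_0}\Phi_m)$ satisfy $q(\Psi_m)<0$ for all $m\ne0$. Moreover $\inf\sigma_{\rm ess}(A(\beta))\le\lambda_\dagger$.*

*Proof.* By (4) and Lemma 4.1, as $L\to\infty$,

$$
q(P(\chi_L\Phi_m))=q_{\rm per}(P(\chi_L\Phi_m))-V(\Phi_m)\longrightarrow-V(\Phi_m).
$$

These are quadratic forms in $m\in\mathbb R^2$, and the limit is negative definite. This proves the first claim.

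Now take a non-zero $\chi\in C_0^\infty(\mathbb R^2\setminus\{0\})$. The fields $L^{-1}\chi(\cdot/L)\Phi_{e_1}$ tend weakly to zero, have norms bounded away from zero, and vanish in $Q$ for large $L$. By Lemma 4.1, their projections also tend weakly to zero, and their Rayleigh quotients tend to $\lambda_\dagger$. This proves the second claim. $\square$

We turn to the upper bound. For a field $U=(h,w)$ with $\mathcal DU=0$, define

$$
m_j=m_j(U):=\frac1{|Q|}\int_{Q_j}h\,dx\in\mathbb R^2,\qquad U^j=(h^j,w^j):=(U-\Phi_{m_j})|_{Q_j},\qquad j\in\mathcal L .
$$

Then $h^j$ has zero mean and $\operatorname{div}h^j=\beta w^j$. The next estimate is the heart of the paper.

**Proposition 4.3.** *If $U\in\mathcal V$ and $m_0(U)=0$, then*

$$
q(U)\ge0.03\sum_{j\in\mathcal L}\|\nabla h^j\|^2_{L^2(Q_j)}.
$$

*Proof.* The family $(m_j)$ is square summable, so all the sums below converge absolutely. Put

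$$
X^2:=\sum_j\|\nabla h^j\|^2,\qquad Y^2:=\sum_j\|\nabla w^j\|^2,\qquad Z^2:=\sum_j\|w^j\|^2 .
$$

*Step 1: cutting along the cells.* Let $b_j$ and $V_j$ be the forms $b$ and $V$ translated to $Q_j$. By (3),

$$
q(U)=b_0(U)+\sum_{j\ne0}(b_j+V_j)(U).
$$

Identity (5) gives $(b_j+V_j)(\Phi_m)=0$. It also gives

$$
(b_j+V_j)(\Phi_m,U')=\int_{\partial Q_j}\partial_n\Phi_m\cdot U'\,ds,\qquad\forall U'\in H^1(Q_j)^3.
$$

To see this, split $U'$ into a part compactly supported in $Q_j$ and a part vanishing near $j+\overline{B_r}$. Use (5) for the first part and Green's formula for the second.

We expand $U=\Phi_{m_j}+U^j$ in each cell and drop $V_j(U^j)\ge0$. In the core we have $\Phi_{m_0}=0$ and $U=U^0$, so the missing hole makes no difference. We obtain

$$
q(U)\ge\sum_jb_j(U^j)+\sum_\Sigma T_\Sigma . \tag{15}
$$

Here $\Sigma$ runs over the sides of the tiling. If $\Sigma$ separates $Q_i$ from $Q_j$ and the normal points towards $Q_j$, then

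$$
T_\Sigma:=2\int_\Sigma\partial_n\Phi_{m_i}\cdot U^i-\partial_n\Phi_{m_j}\cdot U^j\,ds .
$$

*Step 2: the cells.* Since $|\operatorname{div}h^j|^2\le2|\nabla h^j|^2$, the second inequality of (7) gives

$$
Z\le\frac{\sqrt2}{\beta}X\le\frac{\sqrt{2\theta E_w}}{\gamma}X. \tag{16}
$$

Together with inequality (A1) of the appendix, this yields

$$
\sum_jb_j(U^j)\ge\Big(1-\frac\gamma{\pi^2}-0.152\,\frac{E_w}\gamma\Big)X^2+Y^2. \tag{17}
$$

This is the energy available to absorb the terms $T_\Sigma$.

*Step 3: the sides.* Set $\delta:=m_j-m_i$. The two traces of $U$ on $\Sigma$ agree, so $U^i-U^j=\Phi_\delta$ there. Hence

$$
T_\Sigma=-\int_\Sigma\partial_n\Phi_\delta\cdot(U^i+U^j)\,ds+\int_\Sigma\partial_n\Phi_{m_i+m_j}\cdot\Phi_\delta\,ds .
$$

After a translation and a rotation (8), we may assume that $\Sigma=\Sigma_0$. By Lemma 3.2, the second integrand is odd in $x_2$, so the second integral vanishes.

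Write $\langle\cdot\rangle_\Sigma$ for the mean on $\Sigma$, and $(\cdot)_{\rm odd}$ for the odd part about the midpoint of $\Sigma$. Averaging $h^i-h^j=(M_{11}\delta_1,M_{22}\delta_2)$ gives

$$
0.9\,|\delta|\le|\langle h^i-h^j\rangle_\Sigma|. \tag{18}
$$

From (11), (12) and the oddness of $\partial_1M_{12}$ and $\partial_1M_{21}$, we deduce

$$
|T_\Sigma|\le\frac{\sqrt\ell\,|\langle h^i-h^j\rangle_\Sigma|}{0.9}\Big(0.56\sqrt{E_w}\,\|w^i+w^j\|_{L^2(\Sigma)}+0.18\sqrt{E_h}\,\|(h^i+h^j)_{\rm odd}\|_{L^2(\Sigma)}\Big).
$$

We now use $|u\pm v|^2\le2|u|^2+2|v|^2$ and apply the Friedrichs inequalities (A2), (A3), (A4) in each cell. They give

$$
\sum_\Sigma\ell\,|\langle h^i-h^j\rangle_\Sigma|^2\le X^2,\qquad\sum_\Sigma\|(h^i+h^j)_{\rm odd}\|^2\le\frac{X^2}2,\qquad\sum_\Sigma\|w^i+w^j\|^2\le2\Big(2Z+\frac Y{\sqrt3}\Big)^2 .
$$

By the Cauchy–Schwarz inequality,

$$
\sum_\Sigma|T_\Sigma|\le\frac{0.56}{0.9}\sqrt{2E_w}\,X\Big(2Z+\frac Y{\sqrt3}\Big)+\frac{0.2}{\sqrt2}\sqrt{E_h}\,X^2 .
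$$

Inserting (16) and using $sY\le Y^2+s^2/4$, we arrive at

$$
\sum_\Sigma|T_\Sigma|\le Y^2+\Big(0.687\,\frac{E_w}\gamma+0.065\,E_w+0.15\sqrt{E_h}\Big)X^2. \tag{19}
$$

*Step 4: the balance.* Estimates (15), (17) and (19) give $q(U)\ge c_*X^2$, where

$$
c_*:=1-\frac\gamma{\pi^2}-(0.84+0.065\gamma)\frac{E_w}\gamma-0.15\sqrt{E_h}.
$$

We have $0.15\sqrt{E_h}\le0.84\,E_h/\gamma+0.007\gamma$. The first inequality of (7) then yields

$$
c_*\ge1-\frac\gamma{\pi^2}-0.007\gamma-(0.84+0.065\gamma)\Big(1-\frac\gamma{7.7}\Big)\ge0.16-0.065\gamma+0.0084\gamma^2 .
$$

The minimum of the last polynomial is $0.16-0.065^2/0.0336$, which exceeds $0.03$. $\square$

*Proof of Theorem 2.1.* By Proposition 4.3, $q$ is non-negative on a subspace of $\mathcal V$ of codimension at most two. By the max-min principle [3, Chap. 10], the spectral subspace of $A(\beta)$ for $(-\infty;\lambda_\dagger)$ has dimension at most two. Proposition 4.2 then shows that $\inf\sigma_{\rm ess}(A(\beta))=\lambda_\dagger$ and that there is an eigenvalue $\lambda_1<\lambda_\dagger$.

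The form $q$ is negative definite on the eigenspace of $\lambda_1$, so the map $m_0$ is injective on it. This eigenspace is invariant under (8). Its image by $m_0$ is therefore a non-zero $G$-invariant subspace of $\mathbb R^2$, hence all of $\mathbb R^2$. So $\lambda_1$ has multiplicity two, and there is no other eigenvalue below $\lambda_\dagger$. $\square$

## 5. Absence of resonance at the threshold

*Proof of Theorem 2.2.* Let $U$ be a threshold solution and set $U_L:=P(\chi_LU)$. By Lemma 4.1, as $L\to\infty$, we have $q(U_L)\to0$ and $U_L\to U$ in $H^1_{\rm loc}$. For the fields $\Psi_m$ of Proposition 4.2, (4) and (2) give

$$
q(U_L,\Psi_m)=q(U_L,\chi_{L_0}\Phi_m)\longrightarrow q(U,\chi_{L_0}\Phi_m)=0 .
$$

By Propositions 4.2 and 4.3, the linear map $m\mapsto m_0(\Psi_m)$ is injective, hence invertible. So there is $\mu_L\in\mathbb R^2$ such that $m_0(U_L-\Psi_{\mu_L})=0$, and $\mu_L$ converges to some $\mu$. It follows that

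$$
0\le q(U_L-\Psi_{\mu_L})\longrightarrow q(\Psi_\mu).
$$

By Proposition 4.2, this forces $\mu=0$. Consequently $m_0(U)=0$, and the fields $U_L-\Psi_{\mu_L}$ tend to $U$ in $H^1_{\rm loc}$ while $q(U_L-\Psi_{\mu_L})\to0$.

We apply Proposition 4.3 to these fields and pass to the limit in each cell. We find that $U$ satisfies $\nabla h^j=0$ for all $j$. Hence $h^j=0$ and $w^j=\beta^{-1}\operatorname{div}h^j=0$. Inequality (18) is local, so it applies to $U$ and shows that all the $m_j(U)$ are equal. They are therefore zero, and $U=0$. $\square$

## 6. Dispersion curve and large holes

### 6.1 Monotonicity of $\lambda_1$

*Proof of Theorem 2.3.* By (3) and Lemma 3.1,

$$
\beta^2\le\lambda_1(\beta)<(1+\theta)\beta^2. \tag{20}
$$

So $\lambda_1$ is the lowest eigenvalue of the analytic family defined by $\tilde a$. It is isolated and has constant multiplicity. Hence it is analytic in $\beta$, and $\lambda_1'=(\partial_\beta\tilde a)(U)$ for a normalized eigenfunction $U=(h,w)$ [8, Chap. VII]. As $\mathcal DU=0$, this means that

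$$
\lambda_1'=-2\int(1+\tau)(\nabla w-\beta h)\cdot h\,dx .
$$

Testing the equation with $(0,w)$ gives $\int(1+\tau)(\nabla w-\beta h)\cdot\nabla w\,dx=\lambda_1\|w\|^2$. Therefore

$$
\frac\beta2\lambda_1'=\int(1+\tau)|\nabla w-\beta h|^2dx-\lambda_1\|w\|^2 .
$$

Since $\operatorname{div}h=\beta w$, we have $\|\nabla w-\beta h\|^2=\|\nabla w\|^2+2\beta^2\|w\|^2+\beta^2\|h\|^2$. Thus

$$
\frac\beta2\lambda_1'\ge\beta^2\|h\|^2+(2\beta^2-\lambda_1)\|w\|^2>0 .
$$

By (20), $\lambda_1$ is an increasing bijection of $(0;+\infty)$. The equation $\lambda_1(\beta)=n^2\omega^2$ has exactly one solution, and Theorem 2.1 completes the proof. $\square$

### 6.2 The case of large holes

*Proof of Proposition 2.4.* Put $\rho:=d/2$ and $t:=n^2-1$. For $U\in\mathcal V$, set $\mathcal E(U):=a(U)-\beta^2\|U\|^2$. We use (3) and the inequality $|\nabla w|^2+t|\nabla w-\beta h|^2\ge t\beta^2|h|^2/(1+t)$. They give

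$$
\mathcal E(U)\ge\|\nabla h\|^2+\frac{t\beta^2}{1+t}\int_{\{\tau>0\}}|h|^2dx,\qquad\mathcal E(U)\ge\|\operatorname{div}h\|^2=\beta^2\|w\|^2 .
$$

Let $\gamma_N(\beta)$ be the first Neumann eigenvalue in $Q$ of $-\Delta+t\beta^2(1+t)^{-1}\mathbf 1_{B_\rho}$. Under finitely many linear conditions on $h|_Q$, cutting along the cells gives $\mathcal E(U)\ge\gamma_N\|h\|^2$. Hence

$$
\inf\sigma_{\rm ess}(A(\beta))-\beta^2\ge(\gamma_N^{-1}+\beta^{-2})^{-1}.
$$

As $\beta\to\infty$, monotone convergence of forms shows that the right-hand side tends to the first eigenvalue of $-\Delta$ in $Q\setminus\overline{B_\rho}$, with Dirichlet conditions on the circle and Neumann conditions on $\partial Q$. Since $Q\subset B_\ell$, the one-dimensional Friedrichs inequality along rays bounds this eigenvalue from below by

$$
\alpha:=\frac\rho\ell\,\frac{\pi^2}{4(\ell-\rho)^2}.
$$

The disc $B_{1-\rho}$ meets no hole. Its first three Dirichlet eigenvalues are less than $\alpha':=14.7/(1-\rho)^2$. For $\rho=3/8$ we have $\alpha>39>38>\alpha'$, and $\alpha/\alpha'$ increases with $\rho$.

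Choose a three-dimensional subspace of $C_0^\infty(B_{1-\rho})$ on which the Rayleigh quotient of $-\Delta$ is at most $\alpha'$. Take $h_1$ and $h_2$ in this subspace, and set $w=\beta^{-1}\operatorname{div}h$. This gives a six-dimensional subspace of $\mathcal V$ on which $\mathcal E(U)\le(\alpha'+O(\beta^{-2}))\|U\|^2$. The min-max principle proves the claim. $\square$

## Appendix

### A.1 Friedrichs inequalities in the hexagon

**Lemma A.1.** *If $u\in H^1(Q)$ has zero mean, then*

$$
\pi^2\|u\|^2_{L^2(Q)}\le\|\nabla u\|^2_{L^2(Q)}, \tag{A1}
$$

$$
\sum_{k=0}^5\ell\,\langle u\rangle_{\Sigma_k}^2\le\frac12\|\nabla u\|^2_{L^2(Q)}. \tag{A2}
$$

*For every $u\in H^1(Q)$, we have*

$$
\sum_{k=0}^5\|u_{\rm odd}\|^2_{L^2(\Sigma_k)}\le\frac14\|\nabla u\|^2_{L^2(Q)}, \tag{A3}
$$

$$
\|u\|_{L^2(\partial Q)}\le2\|u\|_{L^2(Q)}+\frac1{\sqrt3}\|\nabla u\|_{L^2(Q)}. \tag{A4}
$$

*Proof.* The three diagonals $\{x\cdot n_k=0\}$ cut $Q$ into six equilateral triangles $\mathcal T_k$, with base $\Sigma_k$ and area $\ell/4$.

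For (A1) we argue by parity, as in [5]. Consider a Neumann eigenfunction with a positive eigenvalue. Suppose first that its odd part about one of the diagonals is non-zero. This part is an eigenfunction vanishing on the diagonal. The segments orthogonal to the diagonal have length at most $1/2$ on each side, so the eigenvalue is at least $\pi^2$. Otherwise, the function restricts to a Neumann eigenfunction of $\mathcal T_0$. The first positive Neumann eigenvalue of a convex planar domain of diameter $\ell$ is at least $\pi^2/\ell^2=3\pi^2$ [15].

For (A2), split $u$ into its average over the six rotations and a remainder. Both sides of (A2) are additive for this splitting, so we treat the two parts separately. If $u$ is rotation invariant with zero mean, its side means have a common value $c$. Green's formula gives $4|Q|c=\int_Q2x\cdot\nabla u\,dx$, and hence $6\ell c^2\le\frac5{36}\|\nabla u\|^2$.

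For the remainder, the side means $c_k$ have zero sum. Let $s_k$ and $s_{k+1}$ be the means of $u$ on the two other sides of $\mathcal T_k$, with indices modulo six. As for the Crouzeix–Raviart element [7], these three means determine $\int_{\mathcal T_k}\nabla u\,dx$, and

$$
\int_{\mathcal T_k}|\nabla u|^2dx\ge\frac4\ell\Big|\int_{\mathcal T_k}\nabla u\,dx\Big|^2=4\ell\Big[\Big(c_k-\frac{s_k+s_{k+1}}2\Big)^2+\frac34(s_k-s_{k+1})^2\Big].
$$

Sum over $k$, take the unitary discrete Fourier transform, and minimize over $(s_k)$. The mode $p\in\{1,\dots,5\}$ contributes at least

$$
4\ell\,\frac{3\sin^2(p\pi/6)}{\cos^2(p\pi/6)+3\sin^2(p\pi/6)}\,|\hat c_p|^2\ge2\ell\,|\hat c_p|^2 .
$$

Since $\hat c_0=0$, this proves (A2).

For (A3), it suffices to show that $4\|u\|^2_{L^2(\Sigma_0)}\le\|\nabla u\|^2_{L^2(\mathcal T_0)}$ when $u$ is odd in $x_2$. By density, we may assume that $u$ vanishes near $x_2=0$. The harmonic function $v=3x_1^2x_2-x_2^3$ is positive in $\mathcal T_0\cap\{x_2>0\}$. Its normal derivative vanishes on the slanted side, and $\partial_1v\ge4v$ on the upper half of $\Sigma_0$. Integrating $|\nabla u|^2\ge\nabla v\cdot\nabla(u^2/v)$ over this half triangle gives the claim.

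For (A4), recall that $x\cdot n=1/2$ on $\partial Q$ and $|x|\le1/\sqrt3$ in $Q$. Therefore

$$
\|u\|^2_{L^2(\partial Q)}=2\int_Q\operatorname{div}(xu^2)\,dx\le4\|u\|^2+\frac4{\sqrt3}\|u\|\,\|\nabla u\|,
$$

which implies (A4). $\square$

### A.2 Estimates away from the holes

**Lemma A.2.** *Let $0<\gamma\le7.7$. Let $v\in H^1(\mathbb T)$ satisfy $\Delta v+\gamma v=0$ in $\mathbb T\setminus\overline{B_r}$ and $\sum_{g\in G}v\circ g=0$. Then*

$$
\|\partial_1v\|^2_{L^2(\Sigma_0)}\le0.102\,\kappa\,b(v),\qquad\sup_{\partial Q}|v|^2\le\frac{\kappa\,b(v)}{220\,|Q|},
$$

*with $\kappa=2$. If moreover $v(-x)=v(x)$, one can take $\kappa=0.21$.*

*Proof.* We replace the source of $v$ by a small square integrable source with the same exterior field, and then use Fourier series.

Let $F:=(-\Delta-\gamma)v$, which is supported in $\overline{B_r}$. Let $\mathcal Z$ be the closed subspace of $L^2(B_{1/2})$ formed by the solutions of $\Delta z+\gamma z=0$. We claim that

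$$
|\langle F,z\rangle|^2\le\kappa\,b(v)\,\|z\|^2_{L^2(B_{1/2})},\qquad\forall z\in\mathcal Z. \tag{A5}
$$

In polar coordinates $(\rho,\vartheta)$, the space $\mathcal Z$ is spanned by the orthogonal modes $j_p(\rho)e^{\pm ip\vartheta}$, $p\ge0$, where $j_p(\rho)=p!\,(2/\sqrt\gamma)^pJ_p(\sqrt\gamma\rho)$. The distribution $F$ annihilates the mode $p=0$, because the average of $v$ over $G$ vanishes. If $v$ is even, it also annihilates the modes with $p$ odd. We remove these modes from $z$.

Let $\tilde z$ be the continuous function equal to $z$ in $B_r$, harmonic in $B_{1/2}\setminus\overline{B_r}$, and zero in the rest of $Q$. Since $v$ solves the homogeneous equation in this annulus, $\langle F,z\rangle=b(v,\tilde z)$. Both $v$ and $\tilde z$ have zero mean, so $|\langle F,z\rangle|^2\le b(v)\,b(\tilde z)$.

It remains to compare $b(\tilde z)$ with $\|z\|^2$, mode by mode. For $\rho\le1/2$, the alternating series of $J_p$ gives

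$$
\rho^p\Big(1-\frac{\gamma\rho^2}{4(p+1)}\Big)\le j_p(\rho)\le\rho^p,\qquad\rho\,j_p'(\rho)\le p\,j_p(\rho).
$$

For the mode of order $p$, the disc $B_r$ contributes $2\pi r\,j_p(r)j_p'(r)\le2\pi p\,r^{2p}$ to $b(\tilde z)$. The annulus contributes at most $2\pi p\,r^{2p}(1+25^{-p})/(1-25^{-p})$. On the other hand,

$$
\|z\|^2_{L^2(B_{1/2})}\ge\frac{\pi\,2^{-2p-2}}{p+1}\Big(1-\frac\gamma{8p+16}\Big).
$$

Consequently

$$
\frac{b(\tilde z)}{\|z\|^2}\le\frac{16\,p(p+1)}{(25^p-1)\big(1-7.7/(8p+16)\big)} .
$$

The right-hand side decreases with $p$. It is less than $2$ for $p=1$ and less than $0.21$ for $p=2$. This proves (A5).

By the Riesz theorem, there is $f\in\mathcal Z$ with $\int fz\,dx=\langle F,z\rangle$ for all $z\in\mathcal Z$, and $\|f\|^2\le\kappa\,b(v)$. It has no radial mode, so $\int f\,dx=0$. Extend $f$ by zero, and let $\tilde v\in H^2(\mathbb T)$ solve $(-\Delta-\gamma)\tilde v=f$. This is possible because $0<\gamma<\nu$.

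Let $\mathcal G$ be the Green function of $-\Delta-\gamma$ on $\mathbb T$. For $x\in\mathbb T\setminus\overline{B_{1/2}}$, the function $\mathcal G(x-\cdot)$ belongs to $\mathcal Z$, and therefore $v(x)=\tilde v(x)$. This open set contains $\partial Q$ except for the midpoints of the sides. So it suffices to estimate $\tilde v$.

The dual lattice consists of the points $\xi=2\pi(k,l/\sqrt3)$, with $k$ and $l$ integers of the same parity. We have

$$
\tilde v=\sum_{\xi\ne0}\frac{f_\xi\,e^{i\xi\cdot x}}{|\xi|^2-\gamma},\qquad\sum_\xi|f_\xi|^2=\frac{\|f\|^2}{|Q|}.
$$

The line $x_1=1/2$ is a closed curve of length $\sqrt3=2|Q|$ in $\mathbb T$. Parseval's identity in $l$ and the Cauchy–Schwarz inequality in $k$ give

$$
\|\partial_1\tilde v\|^2_{L^2(\Sigma_0)}\le2\|f\|^2\,\sup_lS_l,\qquad S_l:=\sum_{k\equiv l\ (\mathrm{mod}\ 2)}\frac{\xi_1^2}{(|\xi|^2-\gamma)^2}.
$$

For $l$ even, $S_l\le\frac1{48}\big(1-\gamma/(16\pi^2)\big)^{-2}<0.024$. For $l$ odd, we have $\xi_2^2-\gamma>5.45$. Separating the terms $k=\pm1$, we get

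$$
S_l\le\frac{8\pi^2}{(4\pi^2+5.45)^2}+\frac1{16}-\frac1{2\pi^2}<0.051 .
$$

This proves the first estimate.

For the second one, group the non-zero $\xi$ into hexagonal shells. The first shell has six points with $|\xi|^2=\nu$. The shell of index $s\ge2$ has $6s$ points with $|\xi|^2\ge3\nu s^2/4$. Hence

$$
\sum_{\xi\ne0}\frac1{(|\xi|^2-\gamma)^2}\le\frac1{(\nu-\gamma)^2}\Big(6+\frac{32}3\sum_{s\ge2}\frac1{s^3}\Big)<\frac9{(\nu-7.7)^2}<\frac1{220},
$$

and the Cauchy–Schwarz inequality completes the proof. $\square$
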